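\documentclass[aip,jcp,reprint,amsmath,amssymb]{revtex4-1}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Optimal and exact control of trapping in weighted modular scale-free networks and in general networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edge weights can hasten or delay the capture of a random walker by a trap. Their effect has mostly been computed for one-parameter families of weights, one trap at a time. In this paper, we ask which average trapping times (ATT) can be obtained at all trap positions at once when every weight is free. For the modular scale-free networks of Ravasz and Barab\'asi, with targets that depend on the type and level of the trap, we find conditions that are necessary and sufficient up to a constant factor. In particular, if the network has $N$ nodes and no ATT may exceed $KN$, the least possible ATT to the root is of order $\ln N+(\ln N)^2/\ln K$. For an arbitrary weighted network, we prove that the ATT $T_j$ obey $\sum_j1/(1+T_j)\le\ln\ln N+O(1)$, and that this bound is attained. Conversely, given a spanning tree of depth $r$, any targets whose reciprocals sum to at most $1/(32r^2)$ can be met simultaneously, with exact equality at the leaves, at most one excepted. On the modular networks this prescribes the ATT exactly at more than half of the nodes.
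\end{abstract}

\maketitle

\section{Introduction}

A random walk that ends on its first visit to a fixed node is the basic model of trapping~\cite{Mo69}, with light harvesting in dendrimers as a standard application~\cite{BaKlKo97}. Its efficiency is measured by the average trapping time (ATT), the mean first-passage time (MFPT) to the trap averaged uniformly over the starting nodes.

One line of work concerns the limits set by structure. In a sparse unweighted network of $N$ nodes, the ATT to a trap of degree $d$ is at least of order $N/d$~\cite{TeBeVo09,LiJuZh12}. For weighted networks there are lower bounds in terms of the given weights~\cite{LiZh13,ZhShCh13}. Yang and Zhang~\cite{YaZh13} found the order $N/d$ at several traps of the modular scale-free networks of Refs.~\cite{RaSo02,RaBa03}, which are in this sense optimal among unweighted networks.

A second line concerns control~\cite{ZhShCh13,WuZh13,YaZh13}. Yang and Zhang gave the edges of generation $k$ the weight $\omega^k$. They showed that, as $\omega$ grows, the ATT to the root falls from superlinear to logarithmic in $N$, and they also treated a neighbor of the root and a peripheral node. A single parameter ties these times together. Whenever it makes the root polylogarithmically fast, the ATT to the neighbor is at least of order $N\ln N$. This leaves open whether other weights do better, and which combinations of ATT are possible at all.

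Related design problems have other objectives. Ghosh, Boyd, and Saberi~\cite{GhBoSa08} minimized the average commute time by convex optimization. Olesker-Taylor and Zanetti~\cite{OlZa21} weighted a spanning tree by the masses of its subtrees to obtain mixing and hitting bounds in terms of the squared diameter. Keidar, Reuveni, and Sokolov~\cite{KeReSo26} found the one-dimensional potential that produces a given MFPT as a function of the starting point, for one fixed trap. Liang and Bao~\cite{LiBa26} bounded the sensitivity of a single MFPT to the transition rates.

In this paper, we let all weights vary and treat all trap positions together. We first derive a sharp limit on the sum of the reciprocal ATT in any weighted network. We then determine, up to a constant factor, which targets depending on the type and level of the trap are attainable on the modular networks. The necessary conditions hold for all weights, symmetric or not, and the optimal weights are explicit. Finally, we show that on any network the ATT at many traps can be given prescribed values exactly.

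\section{Formulation of the problem and construction of the networks}

We first fix the notation and then describe the modular networks.

\subsection{Trapping in weighted networks}

Consider a connected undirected network with $N\ge3$ nodes, no loops, and positive edge weights $w_{ij}=w_{ji}$. Let $s_i=\sum_kw_{ik}$ be the strength of $i$, let $s(U)=\sum_{i\in U}s_i$, and let $S$ be the total strength. The walker jumps from $i$ to $k$ with probability $w_{ik}/s_i$, so a common factor in the weights is irrelevant. With $T_{ij}$ the MFPT from $i$ to $j$ and $T_{jj}=0$, the ATT to a single trap at $j$ is
\begin{equation}
T_j=\frac1N\sum_iT_{ij}\ge\frac23 .
\end{equation}
A \emph{demand} is a vector $\tau=(\tau_j)$ of positive numbers, and its \emph{load} is $\sum_j1/\tau_j$. Weights \emph{meet} the demand if $T_j\le\tau_j$ for every $j$.

We use some standard facts~\cite{LyPe16}. One has $T_{ik}\le T_{ij}+T_{jk}$, with equality if all paths from $i$ to $k$ pass through $j$. If the weights are read as conductances, the effective resistance $R_{ij}$ is a metric, does not decrease when edges are removed, and satisfies
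\begin{equation}\label{commute}
T_{ij}+T_{ji}=SR_{ij}.
\end{equation}
If disjoint edge cuts of total weights $c_1,c_2,\dots$ each separate $i$ from $j$, then $R_{ij}\ge\sum_l1/c_l$ (the Nash-Williams inequality).

Let $(Lf)(i)=\sum_kw_{ik}[f(i)-f(k)]$ be the Laplacian. The mean time $\psi(i)$ needed to leave a proper subset $U$ satisfies $L\psi=s$ on $U$ and vanishes outside $U$. Summing over $U$ gives
\begin{equation}\label{flux}
\sum_{i\in U,\,k\notin U}w_{ik}\,\psi(i)=s(U).
\end{equation}

\subsection{Modular scale-free networks}

Fix $m\ge3$ and $g\ge3$. The network $M_g$~\cite{RaSo02,RaBa03} has $N=m^g$ nodes, which we label, as in Ref.~\cite{No03}, by words of $g$ digits from $\{0,\dots,m-1\}$. For a prefix $u$ of length $g-k$, the words beginning with $u$ form a \emph{module} $[u]$ of level $k$. Its \emph{root} is $u0\cdots0$. Its \emph{rim} consists of the $(m-1)^k$ words whose last $k$ digits are all nonzero.

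For $1\le k\le g$, the edges of \emph{generation} $k$ join the root of each level-$k$ module to its rim. The edges of generation $0$ join the rim nodes of each level-one module to one another. Thus a level-$k$ module is a copy of $M_k$, and Ref.~\cite{YaZh13} gives generation $k$ the weight $\omega^k$. The root of $M_g$ is $o=0\cdots0$.

A module with nonempty prefix $u$ is \emph{central} if $u$ ends in $0$, and \emph{outer} otherwise. The edges leaving a central module all start at its root. Those leaving an outer module all start on its rim.

The nodes fall into $2g$ classes. For $1\le z\le g$, the hub class $\mathbb H_z$ contains the words ending in exactly $z$ zeros, and the peripheral class $\mathbb P_z$ those ending in exactly $z$ nonzero digits. For $z<g$,
\begin{equation}\label{sizes}
|\mathbb H_z|=(m-1)m^{g-z-1},\quad|\mathbb P_z|=(m-1)^zm^{g-z-1},
\end{equation}
while $\mathbb H_g=\{o\}$ and $|\mathbb P_g|=(m-1)^g$. The degree is $\sum_{k=1}^z(m-1)^k$ in $\mathbb H_z$ and $z+m-2$ in $\mathbb P_z$.

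Prefix a word with $0$ and count its switches between zero and nonzero digits. An edge changes this count by at most one. Every node other than $o$ has a neighbor with one switch fewer: replace the last $z$ digits by zeros for a node of $\mathbb P_z$, and by ones for a node of $\mathbb H_z$. Hence the count is the distance from $o$, and these neighbors are the parents in a spanning tree $\mathcal T_g$ of depth $g$. The \emph{farthest} nodes, such as $1010\cdots$ and $2020\cdots$, lie at distance $g$.

Below, $\lesssim$, $\gtrsim$, and $\asymp$ hide positive constants that depend only on $m$.

\section{Limit on simultaneous trapping in general networks}

In this section we normalize $S=1$. If the starting node is drawn from the stationary distribution $s$, the mean time to reach $j$ is at least $(1-s_j)^2/s_j$~\cite{TeBeVo09,ZhShCh13}. For the uniform start this bound fails, because a weak node can be reached quickly when nearly all walkers are funneled through it. We show how far this effect can go.

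\begin{theorem}\label{th1}
Every weighted network has a set $X$ of at most $2\ln N+3$ nodes such that
\begin{equation}\label{outside}
\sum_{j\notin X}\frac1{1+T_j}\le21 .
\end{equation}
Moreover,
\begin{equation}\label{loglog}
\sum_j\frac1{1+T_j}\le\ln\ln N+24 ,
\end{equation}
and for every large $N$ there is a weighted tree on which this sum is at least $\ln\ln N-5$.
\end{theorem}

\subsection{Related definitions and quantities}

Let $h$ solve $(Lh)(i)=1/N-s_i$, which is possible because the right-hand side sums to zero. The current $w_{ik}(h_i-h_k)$ carries the uniform distribution into the stationary one. This is the potential behind the exit frequencies of Lov\'asz and Winkler~\cite{LoWi98}. For a level set $U=\{i:h_i\ge y\}$,
\begin{equation}\label{level}
\sum_{i\in U,\,k\notin U}w_{ik}(h_i-h_k)=\frac{|U|}N-s(U)\le1,
\end{equation}
and all terms on the left are nonnegative. With $x_+=\max(x,0)$, define the outflow $J_j$ and the function $\Phi$ by
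\begin{equation}
J_j=\sum_kw_{jk}(h_j-h_k)_+,\quad\Phi(y)=\sum_is_i(h_i-y)_+ .
\end{equation}
In Appendix~\ref{apA} we prove
\begin{equation}\label{key}
T_j\ge\Phi(h_j)+\frac{(1-s_j-J_j)^2}{s_j}.
\end{equation}
Also, Eq.~(\ref{flux}) for the set of all nodes except $j$ shows that some $T_{kj}$ is at least $(1-s_j)/s_j$. Hence
\begin{equation}\label{crude}
s_j\ge1/(1+NT_j).
\end{equation}

\subsection{Sum over all traps}

Suppose first that $J_j\le3/4$. Then $1+T_j\ge1/(16s_j)$. This follows from Eq.~(\ref{key}) if $s_j\le1/4$, and is trivial otherwise. Such nodes therefore contribute at most $16$ to the sum. Nodes with $T_j>N$ contribute at most $1$ in total.

The remaining nodes have $J_j>3/4$ and $T_j\le N$. By Eq.~(\ref{level}), no two of them have the same potential. List them as $j_1,\dots,j_n$ in order of decreasing $h$, and put
\begin{equation}
\sigma_l=s(\{i:h_i\ge h_{j_l}\}),\qquad a_l=s_{j_l}/\sigma_l .
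\end{equation}
Apply Eq.~(\ref{level}) with $y=h_{j_{l+1}}$. The whole outflow of $j_{l+1}$ leaves $U$, so less than $1/4$ of current leaves $U$ from $j_l$. Thus $j_l$ sends more than $1/2$ to nodes of potential at least $y$, which forces $s_{j_l}(h_{j_l}-h_{j_{l+1}})\ge1/2$. It follows that
\begin{equation}
\Phi(h_{j_{l+1}})-\Phi(h_{j_l})\ge\sigma_l(h_{j_l}-h_{j_{l+1}})\ge\frac1{2a_l}.
\end{equation}

We have $a_1\le1$, and $a_l\le1-\sigma_{l-1}/\sigma_l\le\ln(\sigma_l/\sigma_{l-1})$ for $l\ge2$. By Eq.~(\ref{crude}), $\sum_la_l\le\Lambda$ with $\Lambda=1+\ln(1+N^2)$. Equation~(\ref{key}) and the Cauchy--Schwarz inequality now give
\begin{equation}
T_{j_{l+1}}\ge\frac12\sum_{i\le l}\frac1{a_i}\ge\frac{l^2}{2\Lambda}.
\end{equation}
Let $X$ consist of the $j_l$ with $l\le\lceil\Lambda\rceil$, so that $|X|\le2\ln N+3$. The other $j_l$ contribute at most $2\Lambda\sum_{l\ge\lceil\Lambda\rceil}l^{-2}\le4$. This proves Eq.~(\ref{outside}).

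For the nodes of $X$, run one walk from a uniform start and let $t_j$ be its first visit to $j$. The $t_j$ are distinct nonnegative integers with means $T_j$. By Jensen's inequality,
\begin{equation}
\sum_{j\in X}\frac1{1+T_j}\le\mathbb E\sum_{j\in X}\frac1{1+t_j}\le\sum_{l=1}^{|X|}\frac1l\le\ln\ln N+3 ,
\end{equation}
which proves Eq.~(\ref{loglog}). The tree attaining it is constructed in Appendix~\ref{apB}.

\section{Optimal trapping in weighted modular scale-free networks}

In this section the demand $\tau$ on $M_g$ is constant on each of the $2g$ classes. Define the load of level $z$ and its partial sums by
\begin{equation}
\beta_z=\sum_{j\in\mathbb H_z\cup\mathbb P_z}\frac1{\tau_j},\qquad B_z=\beta_1+\dots+\beta_z ,
\end{equation}
and define the \emph{funnel time}
\begin{equation}\label{F}
F(\tau)=g+\sum_{\ell=1}^{g-1}\frac{\ell}{\Lambda_\ell},\qquad\Lambda_\ell=\ln\Big(e+\frac1{B_{g-\ell}}\Big).
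\end{equation}
Note that $\Lambda_\ell$ increases with $\ell$ and that $g\le F\le g^2$.

\begin{theorem}\label{th2}
(a) If $B_g\le1$ and $\min_j\tau_j\ge F(\tau)$, then some weights depending only on the generation meet the demand $45m^3\tau$.

(b) If any weights at all meet $\tau$, then $B_g\lesssim1$ and $\min_j\tau_j\gtrsim F(\tau)$.
\end{theorem}

Multiplying $\tau$ by a constant larger than one decreases both $B_g$ and $F$. The two parts therefore characterize the attainable demands up to a factor independent of $g$.

\subsection{Weights that meet the demand}

\subsubsection{Determination of intermediate variables}

Assume the hypotheses of (a). For $1\le n\le g$, set
\begin{equation}
\frac1{\epsilon_n}=1+2\sum_{n/2\le\ell\le g-1}\frac1{\Lambda_\ell},\qquad D_\ell=\sum_{n\le\ell}\epsilon_n ,
\end{equation}
with $D_0=0$. Interchanging the sums gives $\sum_n1/\epsilon_n\le4F$. For $n\le\ell\le g-1$, the interval $[n/2,\ell]$ contains at least $\ell/2$ integers, so $1/\epsilon_n\ge\ell/\Lambda_\ell$. Hence $D_\ell\le\Lambda_\ell$. Since $B_k\le1$, this yields $B_k\le4e^{-D_{g-k}}$ for $1\le k\le g$.

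Give generation $k\ge1$ the total weight
\begin{equation}\label{design}
A_k=\sum_{z\le k}2^{z-k}\beta_z+\epsilon_{g-k+1}\,e^{-D_{g-k}} .
\end{equation}
Each of its edges then has weight $\omega_k=A_k/[m^{g-k}(m-1)^k]$. Take $\omega_0=\omega_1$. Because $\epsilon\le2(1-e^{-\epsilon})$ on $[0,1]$, the second terms of Eq.~(\ref{design}) are bounded by a telescoping sum, and
\begin{equation}\label{Q}
Q_k:=\sum_{y=1}^kA_y\le2B_k+2e^{-D_{g-k}}\le10\,e^{-D_{g-k}} .
\end{equation}
Generation $0$ has total weight $(m-2)A_1/2$. So a level-$k$ module, taken in isolation, has total strength at most $m^{k-g+1}Q_k$. In particular, $S\le10m$.

\subsubsection{ATT to the root}

In an isolated level-$k$ module, let $T_{hp}(k)$ be the MFPT from the root to the rim. Let $T_{ph}(k)$ be the MFPT from a rim node to the root, which by symmetry is the same for all rim nodes. The edges between the central submodule and its complement are those of generation $k$, with total weight $m^{k-g}A_k$. Applying Eq.~(\ref{flux}) to each of these two sets gives
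\begin{equation}\label{cross}
T_{hp}(k),\ T_{ph}(k)\le\frac{mQ_k}{A_k}\le\frac{10m}{\epsilon_{g-k+1}} .
\end{equation}

We now use the decomposition of Refs.~\cite{ZhYaLi12,YaZh13}, with maxima in place of means. Let $t_k$ be the largest mean time needed to reach the root, or to reach the rim, from any node of the isolated module, with $t_0=0$. A walker in the central submodule moves as in $M_{k-1}$ until it reaches the root. A walker in an outer submodule does so until it reaches the rim. Hence $t_k\le t_{k-1}+\max\{T_{hp}(k),T_{ph}(k)\}$, and
\begin{equation}\label{root}
T_o\le t_g\le10m\sum_n\frac1{\epsilon_n}\le40mF .
\end{equation}

\subsubsection{ATT to the other traps}

Put $\rho_k=m^{g-k}/A_k=1/[(m-1)^k\omega_k]$. A central module has the same root as the next larger module. The root of an outer level-$k$ module is joined to that larger root by $(m-1)^k$ disjoint two-step paths through its rim. Together these have resistance $\rho_k+(m-1)\rho_{k+1}$. Since $A_k\ge2^{z-k}\beta_z$ for $k\ge z$, the root $v$ of any level-$z$ module satisfies
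\begin{equation}
R_{vo}\le m\sum_{k\ge z}\rho_k\le\frac{3m^{g-z+1}}{\beta_z}.
\end{equation}

A node $j\in\mathbb H_z$ is such a root, and $\beta_z\ge m^{g-z-1}/\tau_j$. A node $j\in\mathbb P_z$ is joined to such a root by an edge of resistance $1/\omega_z\le(m-1)^zm^{g-z}/\beta_z$, and $\beta_z\ge(m-1)^zm^{g-z-1}/\tau_j$. In both cases $R_{jo}\le4m^2\tau_j$. By Eqs.~(\ref{commute}) and~(\ref{root}),
\begin{equation}
T_j\le T_o+SR_{jo}\le40mF+40m^3\tau_j\le45m^3\tau_j ,
\end{equation}
which proves (a).

\subsection{Lower bound for arbitrary weights}

Now let arbitrary weights with $S=1$ meet $\tau$.

\subsubsection{Strengths in a light module}

The modules $[1]$ and $[2]$ of level $g-1$ are attached to the rest of $M_g$ only through $o$. For one of them, call it $\mathcal C$, the edges with an endpoint in $\mathcal C$ have total weight at most $1/4$. Let $j\in\mathcal C$. Equation~(\ref{commute}) in the subnetwork $\mathcal C\cup\{o\}$ gives $T_{jo}\le R_{oj}/2$. The same equation in $M_g$ then gives $T_{oj}\ge R_{oj}/2$. At least two thirds of the starting nodes lie outside $\mathcal C$ and must pass through $o$, so
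\begin{equation}\label{light}
\tau_j\ge T_j\ge\frac{R_{oj}}3\ge\frac1{3s_j}\qquad(j\in\mathcal C).
\end{equation}

Let $W(u)$ be the total weight of the edges inside $[u]$. In a module of level $y\ge2$, the nodes other than the root and the rim have all their edges inside the module. They make up the fraction $m^{y-g}$ of each class $\mathbb H_z$ and $\mathbb P_z$ with $z<y$. For such a module inside $\mathcal C$, Eq.~(\ref{light}) therefore gives
\begin{equation}\label{Wlow}
W(u)\ge\tfrac16\,m^{y-g}B_{y-1}.
\end{equation}

\subsubsection{Growth of weight between levels}

For a module $[u]\subseteq\mathcal C$ of level $k\ge2$, let $c(u)$ be the weight of its generation-$k$ edges. Then $W(u)=c(u)+\sum_{b=0}^{m-1}W(ub)$. Put $\alpha=c(u)/W(u)$ and $x_b=mW(ub)/W(u)$, and define
\begin{equation}\label{delta}
\delta(u)=-\frac1m\sum_b\ln x_b=\alpha+\frac1m\sum_b(x_b-1-\ln x_b).
\end{equation}
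All terms in the last expression are nonnegative, and $\alpha>0$. Let $\delta_k$ and $\lambda_k$ be the averages of $\delta(u)$ and $\ln W(u)$ over the level-$k$ modules of $\mathcal C$. Then $\delta_k=\lambda_k-\lambda_{k-1}-\ln m$. Summing, and using $\lambda_{g-1}\le\ln(1/4)$ and Eq.~(\ref{Wlow}) with $y=g-1-n$, we obtain for $1\le n\le g-3$
\begin{equation}\label{entropy}
\delta_{g-1}+\dots+\delta_{g-n}\le\ln\frac{2m}{B_{g-n-2}}\lesssim\Lambda_{n+2}.
\end{equation}

\subsubsection{Time needed to reach the root}

Suppose that $[u]$ is outer. Its central submodule $[u0]$ can be left only from the root of $[u]$, along edges of total weight $c(u)$. By Eq.~(\ref{flux}), the mean exit time from that root is $t(u)=s([u0])/c(u)$. We claim that
\begin{equation}\label{exit}
t(u)\ge\max\Big\{1,\frac1{6m\,\delta(u)}\Big\}.
\end{equation}
Clearly $t(u)\ge1$. If $x_0\ge1/2$, then $t(u)\ge2x_0/(m\alpha)\ge1/[m\delta(u)]$. If $x_0<1/2$, then $x_0-1-\ln x_0>1/6$, so $6m\delta(u)>1$. This proves the claim.

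Fix a start $i\in\mathcal C$, and consider the outer modules $[u]\subseteq\mathcal C$ of level at least two with $i\in[u0]$. They are nested. The walker must visit the root of each and then leave $[u0]$ before it can visit the root of a larger one, or $o$. These stages do not overlap, so the strong Markov property gives $T_{io}\ge\sum_ut(u)$.

Now average over $i\in\mathcal C$. At each level, at least two thirds of the modules of $\mathcal C$ are outer, and $[u0]$ holds the fraction $1/m$ of $[u]$. Equation~(\ref{exit}) and the Cauchy--Schwarz inequality at each level give
\begin{equation}\label{avg}
\frac1{|\mathcal C|}\sum_{i\in\mathcal C}T_{io}\ge\frac1{27m^2}\sum_{k=2}^{g-1}\Big(1+\frac1{\delta_k}\Big).
\end{equation}

Hardy's inequality with exponent $-1$ states that positive numbers $y_n$ satisfy $\sum_nn/(y_1+\dots+y_n)\le2\sum_n1/y_n$. (By Cauchy--Schwarz, the $n$th term on the left is at most $2[n^{-2}-(n+1)^{-2}]\sum_{i\le n}i^2/y_i$, and summing over $n$ gives the result.) Together with Eq.~(\ref{entropy}), it shows that the right-hand side of Eq.~(\ref{avg}) is
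\begin{equation}
\gtrsim g+\sum_{n=1}^{g-3}\frac n{\Lambda_{n+2}}\gtrsim F(\tau).
\end{equation}

For $j\notin\mathcal C$ and $i\in\mathcal C$ we have $T_{ij}\ge T_{io}$, so $T_j\gtrsim F$. Every class has a member outside $\mathcal C$, since interchanging $1$ and $2$ in the first digit preserves classes. Hence $\min_j\tau_j\gtrsim F\ge g$.

Finally, take the set $X$ of Theorem~\ref{th1}, which has $|X|\lesssim g$. Since $1/T_j\le(5/2)/(1+T_j)$,
\begin{equation}
B_g\le\frac{|X|}{\min_j\tau_j}+\frac52\cdot21\lesssim1 .
\end{equation}
This proves (b).

\subsection{Result analysis}

Theorem~\ref{th2} first gives the price of a fast root. For every $K\ge90m^3$,
\begin{equation}\label{tradeoff}
\inf\{T_o:\ \max_jT_j\le KN\}\asymp\ln N+\frac{(\ln N)^2}{\ln K},
\end{equation}
where the infimum is over all weights. For the lower bound, apply (b) with $\tau_o=T_o$ and $\tau_j=KN$ elsewhere, noting that $B_z\ge|\mathbb P_1|/(KN)\gtrsim1/K$. For the upper bound, put $K'=K/(45m^3)\ge2$ and $\tau_j=K'N$ for $j\ne o$. Then $B_z\le1/K'$ for $z<g$, which fixes $F\lesssim g+g^2/\ln K$ independently of $\tau_o$. Taking $\tau_o=F\le N$ gives $B_g\le1/2+1/3$, so (a) applies. The form of Eq.~(\ref{tradeoff}), a squared distance divided by an entropy, resembles the thermodynamic speed limits of Ref.~\cite{VuSa22}.

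Equation~(\ref{tradeoff}) can be compared with the weights $\omega^k$ of Ref.~\cite{YaZh13}. There, $T_o\asymp(\ln N)^2$ occurs at $\omega=m/(m-1)$, where a neighbor of the root has an ATT of order $N\ln N$. For any fixed smaller $\omega$, $T_o$ is a positive power of $N$. The weights of Eq.~(\ref{design}) give $T_o\asymp(\ln N)^2$ while \emph{every} ATT stays $O(N)$, and no weights do better. If $N\ln N$ is tolerated, the optimum is $(\ln N)^2/\ln\ln N$. On the other hand, $T_o=O(\ln N)$ forces some ATT to exceed $N^{1+c}$ with $c>0$. The superlinear times that accompany the logarithmic regime of Ref.~\cite{YaZh13} are thus unavoidable.

Second, weights can improve on the unweighted order $N/d_j$ at all high levels at once. For $j$ in a class of level $z$ and size $n_j$, take $\tau_j=4z^2n_j+g^2$. Then $B_g\le\sum_z1/(2z^2)<1$ and $\tau_j\ge F$. Part (a), with the class sizes and degrees given above, yields a single weighting for which
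\begin{equation}
T_j\lesssim z^2n_j+g^2\lesssim z^3\Big(1-\frac1m\Big)^{z}\frac N{d_j}
\end{equation}
at every node $j$, where $d_j$ is the degree. No trap loses more than a constant factor, and the gain is exponential in the level.

\section{Exact control of trapping in general networks}

We now allow any network and any demand, and ask for equalities rather than scalings.

\begin{theorem}\label{th3}
Let a network have a spanning tree of depth $r$ rooted at $o$, and let $a$ be a child of $o$. Suppose that
\begin{equation}\label{load}
\sum_j\frac1{\tau_j}\le\frac1{32r^2}.
\end{equation}
(a) There are positive weights on all edges that meet $\tau$ and give $T_j=\tau_j$ at every leaf $j\ne a$ of the tree.

(b) Suppose also that $a$ has a single child $b$, which is a leaf, and that $\tau_j\ge2\tau_o$ for all $j\ne o$. Then there are positive weights with $T_o=\tau_o$, with $T_j=\tau_j$ at every leaf $j\ne b$, and with $T_j\le\tau_j$ for all $j\ne a,b$.
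\end{theorem}

The inequalities come from the subtree weighting of Ref.~\cite{OlZa21}, adapted to the demand. The equalities are obtained by a topological argument.

\subsection{Determination of intermediate variables}

For the moment, give the edges outside the tree weight zero. For $k\ne o$, let $k'$ be the parent of $k$, let $w_k$ be the weight of the edge $kk'$, and let $V_k$ consist of $k$ and its descendants. When $S=1$, Eq.~(\ref{flux}) gives $T_{kk'}=s(V_k)/w_k$ and $T_{k'k}=[1-s(V_k)]/w_k$. Therefore
\begin{align}
T_o&=\sum_{k\ne o}\frac{|V_k|}N\,\frac{s(V_k)}{w_k},\label{treeroot}\\
T_k-T_{k'}&=\frac{1-|V_k|/N-s(V_k)}{w_k}\le\frac1{w_k}.\label{step}
\end{align}

Put $P_k=\sum_{j\in V_k}1/\tau_j$. For each leaf $k\ne a$, set $w_k=x_k/\tau_k$ with a parameter $x_k\in[1/4,8]$. For every other $k$, set $w_k=8rP_k$. Since each node lies in at most $r$ of the sets $V_l$,
\begin{equation}
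s(V_k)\le2\sum_{l\in V_k}8rP_l\le16r^2P_k .
\end{equation}
Thus $T_{kk'}\le2r$ for all $k$; at a leaf it equals $1$. In the same way, Eq.~(\ref{load}) shows that the total strength is at most $1/2$. Increase $w_a$ until $S=1$. This cannot increase $T_{aa'}$ and leaves the other $T_{kk'}$ unchanged. Hence $T_o\le2r^2\le\tau_j/16$ for every $j$.

\subsection{Prescribed values of the ATT}

On the path from $o$ to $j$, each edge without a parameter has weight at least $8r/\tau_j$. By Eq.~(\ref{step}), these edges add at most $\tau_j/8$ to $T_o$. So $T_j<\tau_j$ at every node without a parameter. At a leaf $j\ne a$,
\begin{equation}
T_j=T_{j'}+\Big(1-\frac1N\Big)\frac{\tau_j}{x_j}-1,\quad0\le T_{j'}\le T_o+\frac{\tau_j}8 .
\end{equation}
Whatever the other parameters are, it follows that
\begin{equation}\label{faces}
\begin{aligned}
T_j&\ge\tfrac83\tau_j-1>\tau_j&&\text{if }x_j=1/4,\\
T_j&\le T_o+\tfrac14\tau_j<\tau_j&&\text{if }x_j=8 .
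\end{aligned}
\end{equation}

The ATT are continuous in nonnegative weights with connected support, and the parameter box is compact. All these strict inequalities therefore persist when the edges outside the tree receive a sufficiently small positive weight.

The Poincar\'e--Miranda theorem~\cite{Ku97} states that a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if each component has opposite signs on the corresponding pair of opposite faces. Applied to the functions $T_j-\tau_j$, it proves (a).

For (b), keep all weights except $w_a$ and $w_b$. Fix their sum by the condition $S=1$. Fix their ratio by requiring that the terms $k=a,b$ of Eq.~(\ref{treeroot}) add up to a new parameter $\kappa$:
\begin{equation}
\frac2N\Big(1+\frac{2w_b}{w_a}\Big)+\frac1N=\kappa\in\Big[\frac{\tau_o}2,\frac{9\tau_o}8\Big].
\end{equation}
This is possible because $\kappa\ge16$. The other terms total at most $2r^2$, so $\kappa\le T_o\le\kappa+\tau_o/16$. Hence $T_o-\tau_o$ has opposite strict signs at the two ends of the interval. Throughout the box, $T_o\le19\tau_j/32<3\tau_j/4$ for $j\ne o$. The paths from $o$ to the nodes other than $a$ and $b$ avoid the two altered edges, so Eq.~(\ref{faces}) and the bounds preceding it remain valid for those nodes. The same continuity and Poincar\'e--Miranda arguments prove (b).

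\subsection{Result analysis}

Consider the tree $\mathcal T_g$ of $M_g$, for which $r=g$. Parents always end in $1$ or in $00$. So the leaves include $\mathbb H_1$ and all words ending in a digit larger than $1$. These form the fraction $1-1/m-1/m^2\ge5/9$ of the network. The nodes $a=0\cdots011$ and $b=0\cdots010$ satisfy the hypothesis of (b).

The leaves include the neighbor $0\cdots02$ of the root, the peripheral node $2\cdots2$, and the farthest node $2020\cdots$. With the root, these represent all four traps of Ref.~\cite{YaZh13}. Choose any four positive exponents $\theta$, with that of the root strictly the smallest, and put sufficiently large demands on the other nodes. For all large $g$, one weighting then makes the four ATT \emph{exactly} equal to the four numbers $N^\theta$. With the weights $\omega^k$, by contrast, the ATT to the neighbor is never sublinear.

For a general network of radius $r$, let $\lambda(\tau)$ be the infimum of the factors $\lambda$ for which $\lambda\tau$ can be met. Theorems~\ref{th1} and~\ref{th3} give
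\begin{equation}\label{sandwich}
\frac{\sum_j1/\tau_j}{3\ln\ln N+60}\le\lambda(\tau)\le32r^2\sum_j\frac1{\tau_j}.
\end{equation}
On every network of polylogarithmic radius, the load alone thus decides which demands are attainable, up to polylogarithmic factors.

Neither side of Eq.~(\ref{sandwich}) can be improved in general by more than a constant. For the left side this follows from Appendix~\ref{apB}, taking $\tau_j=T_j$. For the right side, let $f$ be a farthest node in the light module $\mathcal C$ of $M_g$. Within $\mathcal C\cup\{o\}$, the $g$ cuts between successive distances from $o$ have total weight at most $1/4$. Hence $R_{of}\ge4g^2$, and Eq.~(\ref{light}) gives $T_f\ge4g^2/3$. A demand of $6g^2/5$ at one farthest node in each of $[1]$ and $[2]$ is therefore unattainable, however large the other demands are. So the constant $1/32$ in Eq.~(\ref{load}) cannot be raised to $2$.

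\section{Conclusion}

We have studied the control of trapping when all edge weights are free. On the modular scale-free networks, a demand that depends on the class of the trap is attainable, up to a constant factor, exactly when its load is bounded and its smallest entry exceeds the funnel time. Weights that depend only on the generation are optimal among all weights, and they give the sharp trade-off of Eq.~(\ref{tradeoff}). Over all networks, the largest possible value of $\sum_j1/(1+T_j)$ is $\ln\ln N+O(1)$. A load of at most $1/(32r^2)$ allows the ATT to be prescribed exactly at the leaves of a spanning tree.

The results have two limitations. For demands that vary within a class, and for general networks, the load locates the threshold only within the factors of Eq.~(\ref{sandwich}). In addition, exact control uses small weights outside the spanning tree, and we have not estimated how small they must be.

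\appendix

\section{Derivation of Eq.~(\ref{key})}\label{apA}

Write $\langle f,f'\rangle=\sum_if(i)f'(i)$ and
\begin{equation}
\mathcal E(f,f')=\langle f,Lf'\rangle=\sum_{\text{edges }ik}w_{ik}[f(i)-f(k)][f'(i)-f'(k)].
\end{equation}
The function $\phi(i)=T_{ij}$ vanishes at $j$ and satisfies $L\phi=s-\mathbf 1_{\{j\}}$. Evaluating $\mathcal E(\phi,h)$ in two ways gives
\begin{equation}\label{A1}
T_j=\langle s,\phi\rangle+\langle s,h\rangle-h_j .
\end{equation}
For any $f$ with $f(j)=0$, expanding $\mathcal E(\phi-f,\phi-f)\ge0$ gives
\begin{equation}\label{A2}
\langle s,\phi\rangle\ge2\langle s,f\rangle-\mathcal E(f,f).
\end{equation}

Take $f=f_0+t\chi$, where $f_0=(h_j-h)_+$, $\chi=1-\mathbf 1_{\{j\}}$, and $t$ is real. Across every edge, the increment of $f_0$ lies between $0$ and the increment of $-h$. Hence
\begin{equation}
\mathcal E(f_0,f_0)\le\mathcal E(f_0,-h)=\langle f_0,s-1/N\rangle\le\langle s,f_0\rangle .
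\end{equation}
Moreover, $\mathcal E(f_0,\chi)=J_j$, $\mathcal E(\chi,\chi)=s_j$, and $\langle s,\chi\rangle=1-s_j$. Equation~(\ref{A2}) then implies
\begin{equation}
\langle s,\phi\rangle\ge\langle s,f_0\rangle+2t(1-s_j-J_j)-t^2s_j .
\end{equation}
Choose $t=(1-s_j-J_j)/s_j$ and insert the result into Eq.~(\ref{A1}). Since $f_0+h-h_j=(h-h_j)_+$, Eq.~(\ref{key}) follows.

\section{A tree attaining Eq.~(\ref{loglog})}\label{apB}

Let $q=\lfloor(\ln N)/2\rfloor$. Take a path $v_1,\dots,v_q$ and attach the other $N-q$ nodes to $v_1$ as leaves, with total weight $w_0$. Give the edge $v_lv_{l+1}$ the weight $w_l=(2q/l)w_{l-1}$. Successive ratios are at least $2$, so Eq.~(\ref{flux}) gives
\begin{equation}
T_{v_lv_{l+1}}=1+\frac2{w_l}\sum_{i<l}w_i\le1+\frac{2l}q .
\end{equation}
The MFPT to $v_l$ from a leaf or an earlier path node is therefore at most $l+l^2/q$. From a later path node, Eq.~(\ref{commute}) bounds it by
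\begin{equation}
\frac{4w_{q-1}}{w_0}=\frac{2(2q)^q}{q!}\le2(2e)^q\le2N^{0.85}.
\end{equation}
There are fewer than $q$ such starting nodes, so for large $N$ they add at most $1$ to the ATT. Thus $1+T_{v_l}\le l+2+l^2/q$, and
\begin{align}
\sum_{l=1}^q\frac1{1+T_{v_l}}&\ge\sum_{l=1}^q\Big(\frac1l-\frac2{l^2}-\frac1q\Big)\nonumber\\
&\ge\ln(q+1)-\frac{\pi^2}3-1\ge\ln\ln N-5 .
\end{align}

\end{document}
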